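\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}

\newcommand{\Bs}{\mathscr{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lf}{{*}}

\title[Besov Spaces on Arbitrary Open Sets]{Besov Spaces on Arbitrary Open Sets: Failure of the Approximation Property and Non-compact Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

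\begin{document}

\begin{abstract}
We study Besov spaces and their embeddings on open sets with no regularity. We construct bounded domains on which $\Bs_{pq}^s(\Omega)$, $p\ne q$, fails the approximation property. These spaces have no basis and no bounded linear extension operator, and there are non-compact embeddings between them that factor through no space with a basis. We also classify the embeddings of Sobolev type by strict and finite strict singularity on every open set, and all embeddings between Banach Besov spaces on unbounded uniform domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Bs_{pq}^s(\Omega)$ be the space of restrictions to an open set $\Omega\subset\R^n$ of the elements of $\Bs_{pq}^s(\R^n)$. On a bounded Lipschitz domain one has two classical tools: a bounded linear extension operator \cite{Ry1} and a wavelet expansion \cite{Tr2}. Together they identify $\Bs_{pq}^s(\Omega)$ with a complemented subspace of $\ell^q(\ell^p)$, and they turn questions about
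\begin{equation}\label{Eqn::Embed}
\Bs_{p_0q_0}^{s_0}(\Omega)\hookrightarrow\Bs_{p_1q_1}^{s_1}(\Omega)
\end{equation}
into questions about sequences.

Lang and Mihula \cite{LM} showed that strict singularity distinguishes between Sobolev embeddings that are equally far from being compact. Chuah, Lang and Yao \cite{CLY1} then used the reduction to sequences to decide when \eqref{Eqn::Embed} is strictly singular or finitely strictly singular, on bounded Lipschitz domains and on $\R^n$. See \cite{CLY2,EL} for later developments. They asked what happens on other open sets, and in particular on unbounded uniform domains.

Behind this question lies a more basic one: are the two tools available on every open set? Each element of $\Bs_{pq}^s(\Omega)$ has an extension by definition, and the extension has a wavelet expansion. What is at stake is whether this can be done linearly.

In this paper we show that it cannot, and that the obstruction lies in the Banach space $\Bs_{pq}^s(\Omega)$ itself. For $1\le r\le\infty$ let $r'$ be the conjugate exponent and put
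\[
\Sigma_r:=\Big(0,\frac nr\Big)\cup\bigcup_{m=1}^\infty\Big(m+\frac1r,\ m+\frac nr\Big).
\]
Note that $\Sigma_r=(0,\infty)$ when $r<n-1$. Our main result is the following.

\begin{thm}\label{Thm::AP}
Let $p\in[1,\infty]$ and $s\in\R$ satisfy $s\in\Sigma_p$ or $-s\in\Sigma_{p'}$. There is a bounded open set $\Omega\subset\R^n$ with the following properties. Let $1\le q_0\le q_1\le\infty$ with $p\notin[q_0,q_1]$, and write $X=\Bs_{pq_0}^s(\Omega)$, $Y=\Bs_{pq_1}^s(\Omega)$.
\begin{enumerate}[(i)]
\item\label{Item::AP::AP} There is a compact set $K\subset X$ such that $\sup_{f\in K}\|f-Tf\|_Y\ge1$ for every compact operator $T:X\to Y$. Hence the embedding $X\hookrightarrow Y$ factors through no Banach space with the approximation property.
\item\label{Item::AP::Moll} There is no bounded sequence of compact operators $T_N:X\to Y$ such that $T_Nf\to f$ in $\Dc'(\Omega)$ for every $f\in X$.
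\item\label{Item::AP::Ext} There is no bounded linear extension operator $X\to\Bs_{pq_1}^s(\R^n)$.
\end{enumerate}
In particular, for every $q\in[1,\infty]\setminus\{p\}$ the space $\Bs_{pq}^s(\Omega)$ fails the approximation property, has no Schauder basis, and has no bounded linear extension operator.

The set $\Omega$ can be taken connected in each of the following cases:
\begin{itemize}
\item $s<0$ and $n\ge2$;
\item $0<s<\frac{n-1}p$, or $m+\frac1p<s<m+\frac{n-1}p$ for an integer $m\ge1$.
\end{itemize}
\end{thm}

\begin{rmk*}
For example, $\Bs_{2,3}^{1/2}(\Omega)$ has no basis for some bounded connected $\Omega\subset\R^3$, although it is separable and reflexive. For $n\ge4$ and $p=2$ the theorem covers every $s\ne0$ and every $q\neq2$. The case $p=q$ cannot be included in general, since $\Bs_{22}^s(\Omega)$ is a Hilbert space.
\end{rmk*}

So the reduction to sequence spaces is impossible on general open sets. Much of the classification in \cite{CLY1} can nevertheless be recovered without it. Fix $\omega\in C_c^\infty(\R^n)$ with $\sum_{k\in\Z^n}\omega(\cdot-k)=1$.

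\begin{thm}\label{Thm::Classify}
Let $p_0,p_1,q_0,q_1\in[1,\infty]$, $s_0,s_1\in\R$, and let $\Omega\subset\R^n$ be a non-empty open set. Put $\gamma=s_0-s_1-\frac n{p_0}+\frac n{p_1}$.
\begin{enumerate}[(i)]
\item\label{Item::Classify::Sob} Let $p_0<p_1$. The embedding \eqref{Eqn::Embed} exists if and only if $\gamma>0$, or $\gamma=0$ and $q_0\le q_1$. When it exists:
\begin{itemize}
\item it is compact if and only if $\gamma>0$ and $\lim_{|k|\to\infty}\|\omega(\cdot-k)\|_{\Bs_{p_1q_1}^{s_1}(\Omega)}=0$;
\item it is not strictly singular if and only if $\gamma=0$ and $q_0=q_1$;
\item in all other cases it is non-compact and finitely strictly singular.
\end{itemize}
\item\label{Item::Classify::Thick} Let $p_0\ge p_1$, and let $\Omega$ contain infinitely many disjoint balls of equal radius. The embedding exists if and only if $p_0=p_1$ and either $s_0>s_1$, or $s_0=s_1$ and $q_0\le q_1$. It is never strictly singular.
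\item\label{Item::Classify::Bdd} Let $p_0\ge p_1$, and let $\Omega$ be bounded. The embedding exists if and only if $s_0>s_1$, or $s_0=s_1$ and $q_0\le q_1$. It is compact if and only if $s_0>s_1$. When $s_0=s_1$:
\begin{itemize}
\item it is strictly singular if and only if $q_0<q_1$;
\item it is not finitely strictly singular if $p_0<\infty$ or $p_0=p_1$.
\end{itemize}
\end{enumerate}
\end{thm}

An unbounded uniform domain contains arbitrarily large balls. By \ref{Item::Classify::Sob} and \ref{Item::Classify::Thick}, the classification on such a domain is the same as on $\R^n$, which answers the question from \cite{CLY1} for Banach spaces. By \ref{Item::Classify::Bdd}, the embeddings in Theorem~\ref{Thm::AP} with $q_0<q_1$ are strictly singular and not finitely strictly singular, just as on a ball. The failure of approximation is therefore a form of non-compactness that these two notions do not detect.

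Earlier work on irregular sets points mostly in the positive direction. Linear extension operators were constructed by Rychkov \cite{Ry2} under a thickness condition on $\Omega$, by Jonsson \cite{Jo} for Besov spaces on arbitrary closed sets when $\frac np<s<1$, and by Fefferman, Israel and Luli \cite{FIL} for $W^{m,p}$ on arbitrary sets when $p>n$. Known obstructions, such as Peetre's for the trace of $W^{1,1}$ \cite{Pe}, concern non-reflexive spaces and sets without interior. Bases were constructed on cubes and manifolds by Ciesielski and Figiel \cite{CF}, and on large classes of domains by Triebel \cite{Tr2}. To our knowledge no Besov space on an open set was known to lack a basis.

Two older ideas enter the proof of Theorem~\ref{Thm::AP}. The first is the method of averaged traces of Enflo \cite{En}, in the form used by Szankowski \cite{Sz} for subspaces of $\ell^p$. We take from \cite{Sz} the telescoping of traces along a binary tree and the use of mutually transversal partitions. The second comes from homogenization \cite{CM}. On an array of small balls of critical size, a constant function can be extended at comparable cost either at the scale of the array or at the scale of the balls. Our contribution is to iterate such arrays so that restriction to $\Omega$ creates a tree of linear relations between functions whose frequencies can be assigned at will, and to find trace identities for these relations.

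We proceed as follows. Section~\ref{Section::Prelim} contains definitions and two Littlewood--Paley estimates. The arrays of balls are built in Section~\ref{Section::Tree}. Theorems~\ref{Thm::AP} and \ref{Thm::Classify} are proved in Sections~\ref{Section::PfAP} and \ref{Section::PfClassify}. Section~\ref{Section::Further} gives some consequences and lists the cases left open.

\section{Preliminaries}\label{Section::Prelim}

All spaces are real and all operators are bounded and linear. We write $B(x,t)$ for an open ball in $\R^n$.

\begin{defn}
An operator $T:X\to Y$ is \emph{strictly singular} if it is bounded below on no infinite dimensional subspace. It is \emph{finitely strictly singular} if for each $\eps>0$ there is an $N$ such that every $N$-dimensional subspace contains a unit vector $x$ with $\|Tx\|\le\eps$.

A Banach space has the \emph{approximation property} if its identity can be approximated uniformly on each compact set by operators of finite rank. Every space with a Schauder basis has this property.
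\end{defn}

\begin{defn}
Let $\varphi_0$ be an even Schwartz function with $\hat\varphi_0=1$ on $B(0,1)$ and $\supp\hat\varphi_0\subset B(0,2)$. Let $\hat\varphi_j(\xi)=\hat\varphi_0(2^{-j}\xi)-\hat\varphi_0(2^{1-j}\xi)$ for $j\ge1$, and $\Delta_jf=\varphi_j\ast f$. For $p,q\in[1,\infty]$ and $s\in\R$,
\[
\|f\|_{\Bs_{pq}^s(\R^n)}:=\big\|\big(2^{js}\|\Delta_jf\|_{L^p}\big)_{j\ge0}\big\|_{\ell^q},\qquad
\|f\|_{\Bs_{pq}^s(\Omega)}:=\inf_{F|_\Omega=f}\|F\|_{\Bs_{pq}^s(\R^n)}.
\]
When the set is omitted it is $\R^n$.
\end{defn}

By H\"older's inequality the pairing $\langle F,g\rangle=\sum_{|i-j|\le1}\int\Delta_iF\,\Delta_jg$ is bounded on $\Bs_{pq}^s\times\Bs_{p'q'}^{-s}$. It extends the action of distributions on Schwartz functions. With $s$ and $p$ understood, let $\Ec(\Omega)$ be the set of $g\in\Bs_{p'1}^{-s}$ with compact support in $\Omega$. The mollifications of such a $g$ eventually lie in $C_c^\infty(\Omega)$, and they converge to $g$ in $\Bs_{p'1}^{-s}$. So $\langle F,g\rangle$ depends only on $F|_\Omega$, and
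\begin{equation}\label{Eqn::Pairing}
|\langle f,g\rangle|\lesssim\|f\|_{\Bs_{pq}^s(\Omega)}\|g\|_{\Bs_{p'q'}^{-s}},\qquad g\in\Ec(\Omega).
\end{equation}

\begin{lem}\label{Lem::LP}
Let $1\le r<\infty$ and $\sigma>0$.
\begin{enumerate}[(i)]
\item\label{Item::LP::Fun} Let $M>\sigma$ and $\ell\ge0$ be integers. If $\|f\|_{L^r}\le A2^{-\ell\sigma}$ and $\|\nabla^Mf\|_{L^r}\le A2^{\ell(M-\sigma)}$, then
\[
2^{j\sigma}\|\Delta_jf\|_{L^r}\lesssim A\,2^{-\min(\sigma,M-\sigma)|j-\ell|}.
\]
\item\label{Item::LP::Meas} Let $m\ge0$ be an integer and $\alpha=n-(\sigma-m)r$. For a signed measure $\mu$ of total variation $\|\mu\|<\infty$ put $a_j(\mu):=2^{-j\sigma}\|\Delta_j\partial_n^m\mu\|_{L^{r'}}$. Then
\[
a_j(\mu)\lesssim\|\mu\|^{1/r'}\Big(2^{j\alpha}\sup_x|\mu|\big(B(x,2^{-j})\big)\Big)^{1/r}.
\]
If probability measures $\nu_i$ supported in a fixed ball converge weakly to $\nu$, then $a_j(\nu_i-\nu)\to0$ for each $j$.
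\end{enumerate}
\end{lem}
\begin{proof}
\ref{Item::LP::Fun}: Use $\|\Delta_jf\|_{L^r}\lesssim\|f\|_{L^r}$ for $j\le\ell$, and $\|\Delta_jf\|_{L^r}\lesssim2^{-jM}\|\nabla^Mf\|_{L^r}$ for $j>\ell$.

\ref{Item::LP::Meas}: We have $\Delta_j\partial_n^m\mu=2^{j(m+n)}\Psi(2^j\cdot)\ast\mu$, where $\Psi$ is one of two fixed Schwartz functions. Up to constants, the $L^1$ norm of this function is at most $2^{jm}\|\mu\|$, and its $L^\infty$ norm is at most $2^{j(m+n)}\sup_x|\mu|(B(x,2^{-j}))$. Now apply $\|g\|_{L^{r'}}\le\|g\|_{L^1}^{1/r'}\|g\|_{L^\infty}^{1/r}$. Finally, for fixed $j$ the functions $\Delta_j\partial_n^m(\nu_i-\nu)$ tend to zero pointwise, are equicontinuous, and have a common rapidly decreasing majorant.
\end{proof}

\section{Arrays of Balls Indexed by a Tree}\label{Section::Tree}

Fix $1\le r<\infty$ and $\sigma\in\Sigma_r$. Choose integers $m,d$ such that one of the following holds:
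\begin{itemize}
\item $m=0$, $d=n$ and $0<\sigma<\frac nr$;
\item $m\ge1$, $d=n-1$ and $m+\frac1r<\sigma<m+\frac nr$.
\end{itemize}
In both cases
\[
0<\alpha:=n-(\sigma-m)r<d.
\]
When $d=n-1$ we identify $\R^d$ with the hyperplane $\{x_n=0\}$. Implied constants in this section depend only on $n,r,\sigma,m$ and the fixed bump functions.

We will attach to each node of a tree about $\rho^{-\alpha}$ balls of radius $\rho$, centered in $\R^d$. The radius will depend only on a label of the node, so we begin with the labels.

\begin{defn}\label{Defn::Label}
Let $\Tc$ be the set of finite words in the letters $0,1$, including the empty word. Let $\Tc^+=\Tc\cup\{v\lf:v\in\Tc\}$, where $\lf$ is a third letter. The \emph{children} of $v\in\Tc$ are $v0$, $v1$ and $v\lf$. For a non-empty word $u=u_1\dots u_k\in\Tc^+$ we write $|u|=k$ and $u^-=u_1\dots u_{k-1}$.

Number the nine pairs ($|u|$ mod $3$, last letter of $u$) by $1,\dots,9$. The number of the pair is the \emph{type} $\tau(u)$. The \emph{label} of $u$ consists of $|u|$, $\tau(u)$, and the list of letters $u_i$ with $i\le|u|-3$ and $i\equiv\tau(u)$ mod $9$.

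A \emph{position} is a map $\{0,1\}^k\to\Tc^+$ of the form $v\mapsto v^-\lf$ or $v\mapsto vw$, where $w\in\Tc^+$ is fixed and $0\le|w|\le2$. Two positions $\pi,\pi'$ are \emph{separated} if $\tau(\pi(v))\ne\tau(\pi'(v))$ for all $v$.
\end{defn}

\begin{lem}\label{Lem::Blocks}
Let $k\ge3$, $L_k:=2^{\lfloor(k-3)/9\rfloor}$, and let $\pi$ be a position. There are two partitions of $\{0,1\}^k$ into blocks of $L_k$ elements, on each of which all positions are injective, with the following properties. For every block $W$ and every position $\pi'$ separated from $\pi$:
\begin{enumerate}[(i)]
\item\label{Item::Blocks::1} in the first partition, the words in $\pi(W)$ have pairwise different labels and those in $\pi'(W)$ have a common label;
\item\label{Item::Blocks::2} in the second partition, the words in $\pi(W)$ have a common label and those in $\pi'(W)$ have pairwise different labels.
\end{enumerate}
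\end{lem}
\begin{proof}
Treat the words ending in $0$ and those ending in $1$ separately, so that each position has a constant type. Let $H=\lfloor(k-3)/9\rfloor$ and $\varnothing\ne P\subset\{1,\dots,9\}$. Let $\theta\in(\Z/2)^H$ act on a word by changing its letters in the places $9(i-1)+\tau$ with $\theta_i=1$ and $\tau\in P$. The orbits have $L_k$ elements, and only places $\le k-3$ are affected.

Every position sends $v$ to a word of length at least $k$ that begins with the first $k-1$ letters of $v$. So it is injective on each orbit. The labels of its values on an orbit are pairwise different if its type lies in $P$, and equal otherwise. For \ref{Item::Blocks::1} let $P$ consist of the type of $\pi$. For \ref{Item::Blocks::2} take the complement.
\end{proof}

Fix $\zeta\in C_c^\infty(B(0,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,2)$. Fix a smooth probability density $\eta$ on $\R^d$ with compact support in the open unit ball. Given a finite set $Z_u\subset\R^d$ and a radius $\rho_u$, put
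\[
D_u=\bigcup_{z\in Z_u}B(z,\rho_u),\qquad S_u=\bigcup_{z\in Z_u}\overline{B(z,3\rho_u)},\qquad
f_u(x)=\frac{x_n^m}{m!}\sum_{z\in Z_u}\zeta\Big(\frac{x-z}{\rho_u}\Big).
\]
Let $\mu_u$ be the probability measure on $\R^d$ with density $\frac1{\#Z_u}\sum_{z\in Z_u}\rho_u^{-d}\eta(\frac{x-z}{\rho_u})$. Define distributions on $\R^n$ by
\[
\lambda_u=(-\partial_n)^m\mu_u,\qquad g_u=\lambda_u-\lambda_{u^-}.
\]

\begin{prop}\label{Prop::Arrays}
Starting from $Z_\varnothing=\{0\}$ and $\rho_\varnothing=1$, one can choose $Z_u$ and $\rho_u$ for all $u\in\Tc^+$ so that the following hold. Here $W$ is any finite set of non-empty words, $\epsilon_u=\pm1$, and $1\le t\le\infty$.
\begin{enumerate}[(i)]
\item\label{Item::Arrays::Geo} The closed balls that make up $S_u$ are pairwise disjoint. For $v\in\Tc$, the sets $S_{v0},S_{v1},S_{v\lf}$ are disjoint subsets of $D_v$, each of $\mu_v$-measure at most $\frac16$.
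\item\label{Item::Arrays::Same} If the words in $W$ have a common label, then
\[
\Big\|\sum_{u\in W}\epsilon_uf_u\Big\|_{\Bs_{rt}^\sigma}\lesssim(\#W)^{1/r},\qquad
\Big\|\sum_{u\in W}\epsilon_ug_u\Big\|_{\Bs_{r't}^{-\sigma}}\lesssim(\#W)^{1/r'}.
\]
\item\label{Item::Arrays::Diff} If the words in $W$ have pairwise different labels, then both norms are $\lesssim(\#W)^{1/t}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the numbers $a_j$ from Lemma~\ref{Lem::LP}~\ref{Item::LP::Meas}. That lemma shows that for a probability measure $\mu$,
\begin{equation}\label{Eqn::Major}
\sup_x\mu(B(x,2^{-j}))\le A2^{-jd}\quad\Longrightarrow\quad a_j(\mu)\lesssim A^{1/r}2^{-j(d-\alpha)/r}.
\end{equation}
The right side is summable in $j$. This applies for all $j$ if $\mu$ has a bounded density on $\R^d$, so each $\lambda_u$ will lie in $\Bs_{r'1}^{-\sigma}$. Suppose that the words of length less than $k$ have been treated.

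\medskip\noindent\emph{Step 1: making room for three children.}
Let $\vartheta_0,\vartheta_1,\vartheta_\lf\ge0$ be smooth $1$-periodic functions with mean one and disjoint supports. For $v\in\Tc$ with $|v|=k-1$ and $i\in\{0,1,\lf\}$, let $\tilde\mu_{vi}$ be the probability measure proportional to $\vartheta_i(Rx_1)\mu_v$. As $R\to\infty$ these measures converge weakly to $\mu_v$, and their densities stay bounded. By \eqref{Eqn::Major}, Lemma~\ref{Lem::LP}~\ref{Item::LP::Meas} and dominated convergence, we can fix $R$ such that
\begin{equation}\label{Eqn::Step1}
\sum_{j\ge0}a_j(\tilde\mu_u-\mu_{u^-})<4^{-k}\qquad\text{for all }u\in\Tc^+\text{ with }|u|=k.
\end{equation}
Choose pairwise disjoint open sets $O_u$, $|u|=k$, with $\supp\tilde\mu_u\subset O_u\subset D_{u^-}$. Let $A$ bound the densities of all these $\tilde\mu_u$.

\medskip\noindent\emph{Step 2: choosing the balls.}
We treat the labels of words of length $k$ one at a time. To the current label we assign a large integer $\ell$, larger than all those used before, and we set
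\[
\rho=2^{-\ell},\qquad N=2^{\alpha\ell},\qquad\delta=(AN)^{-1/d}.
\]
As $\ell\to\infty$ we have $\delta\to0$ and $\rho/\delta\to0$, because $0<\alpha<d$.

For each word $u$ with this label put $\ell(u)=\ell$ and $\rho_u=\rho$. Tile $\R^d$ by half-open cubes $Q$ of side $I\delta$, where $I=\lceil\delta^{-1/2}\rceil$. Each cube contains $I^d\ge N\tilde\mu_u(Q)$ points of the lattice $\delta\Z^d$. Let $Z_u$ consist of $\lfloor N\tilde\mu_u(Q)\rfloor$ of these points from each $Q$. Only $O(N^{1/2})$ cubes meet $\supp\tilde\mu_u$, and their diameter tends to zero.Hence, as $\ell\to\infty$, we have $\#Z_u/N\to1$ and $\mu_u\to\tilde\mu_u$ weakly. Also $S_u\subset O_u$ eventually, and $\mu_{u^-}(S_u)=O(N\rho^d)\to0$. So \ref{Item::Arrays::Geo} holds for large $\ell$, and we may assume $\#Z_u\ge N/2$ and $7\rho<\delta$.

Define
\[
e_{u,j}=a_j(\mu_u-\mu_{u^-})\ \text{ if }2^{-j}>\delta,\qquad e_{u,j}=a_j(\mu_{u^-})\ \text{ if }2^{-j}\le\delta.
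\]
If $2^{-j}>\delta$, then $\mu_u(B(x,2^{-j}))\lesssim N^{-1}(2^{-j}/\delta)^d=A2^{-jd}$. So \eqref{Eqn::Major} gives a summable majorant for $(e_{u,j})_j$ that does not depend on $\ell$. For fixed $j$ we have $e_{u,j}\to a_j(\tilde\mu_u-\mu_{u^-})$. By \eqref{Eqn::Step1} we can fix $\ell$ such that $\sum_je_{u,j}<4^{-k}$ for all words with the current label.

This completes the construction. There are $3\cdot2^{k-1}$ words of length $k$, so
\begin{equation}\label{Eqn::Errors}
\sum_u\sum_je_{u,j}\le2.
\end{equation}

\medskip\noindent\emph{Step 3: the estimates.}
Let the words in $W$ have a common label, with parameters $\ell,\rho,N,\delta$. The sets $S_u$, $u\in W$, are disjoint. If $m\ge1$, then $|x_n|\le3\rho$ on them. Thus for each fixed integer $M\ge0$,
\[
\Big\|\nabla^M\sum_{u\in W}\epsilon_uf_u\Big\|_{L^r}\lesssim\rho^{m-M}(\#W\,N\rho^n)^{1/r}=(\#W)^{1/r}\rho^{\sigma-M}.
\]
By Lemma~\ref{Lem::LP}~\ref{Item::LP::Fun} there is a $\kappa>0$ such that
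\begin{equation}\label{Eqn::EstF}
2^{j\sigma}\Big\|\Delta_j\sum_{u\in W}\epsilon_uf_u\Big\|_{L^r}\lesssim(\#W)^{1/r}2^{-\kappa|j-\ell|}.
\end{equation}

Next let $\mu=\sum_{u\in W}\epsilon_u\mu_u$, so that $\|\mu\|\le\#W$. This measure consists of bumps of radius $\rho$ and mass at most $2/N$, centered at distinct points of $\delta\Z^d$. Therefore
\[
2^{j\alpha}|\mu|(B(x,2^{-j}))\lesssim
\begin{cases}
2^{j\alpha}N^{-1}=2^{-\alpha(\ell-j)},&\rho\le2^{-j}\le\delta,\\
2^{j\alpha}N^{-1}2^{(\ell-j)d}=2^{-(d-\alpha)(j-\ell)},&2^{-j}<\rho.
\end{cases}
\]
The constants here do not depend on $A$. Decreasing $\kappa$ if necessary, Lemma~\ref{Lem::LP}~\ref{Item::LP::Meas} and the definition of $e_{u,j}$ give, for all $j\ge0$,
\begin{equation}\label{Eqn::EstG}
2^{-j\sigma}\Big\|\Delta_j\sum_{u\in W}\epsilon_ug_u\Big\|_{L^{r'}}\lesssim(\#W)^{1/r'}2^{-\kappa|j-\ell|}+\sum_{u\in W}e_{u,j}.
\end{equation}

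Taking $\ell^t$ norms in \eqref{Eqn::EstF} and \eqref{Eqn::EstG} and using \eqref{Eqn::Errors} proves \ref{Item::Arrays::Same}. For \ref{Item::Arrays::Diff}, apply the two estimates to single words and add them. The integers $\ell(u)$, $u\in W$, are now distinct, so Young's inequality gives $\|(\sum_{u\in W}2^{-\kappa|j-\ell(u)|})_j\|_{\ell^t}\lesssim(\#W)^{1/t}$.
\end{proof}

We now record the relations carried by the tree. For $v\in\Tc$ and $k\ge1$ put
\[
h_v:=f_v-f_{v0}-f_{v1}-f_{v\lf},\qquad
F_k:=\bigcup_{u\in\Tc,\,|u|=k}\overline{D_u}\ \cup\bigcup_{v\in\Tc,\,|v|<k}\overline{D_{v\lf}},\qquad F:=\bigcap_{k\ge1}F_k.
\]

\begin{cor}\label{Cor::Relations}
Each $F_k$ is a finite union of disjoint closed balls, $F_{k+1}\subset F_k$, and $D_{v\lf}\subset F$ for all $v\in\Tc$. Each $h_v$ vanishes near $F$. Moreover, for $v,w\in\Tc$,
\begin{equation}\label{Eqn::Biorth}
\langle f_v,\lambda_{w\lf}\rangle=\begin{cases}1,&\text{if $v$ is a prefix of $w$ (possibly $v=w$)},\\0,&\text{otherwise},\end{cases}
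\qquad\text{and}\qquad\langle h_v,\lambda_v\rangle\ge\frac12.
\end{equation}
\end{cor}
\begin{proof}
By Proposition~\ref{Prop::Arrays}~\ref{Item::Arrays::Geo}, $S_u\subset D_v$ if $v$ is a proper prefix of $u$, and $S_u\cap S_v=\varnothing$ if neither word is a prefix of the other. This gives the first sentence.

Let $\overline{D_u}$ be one of the pieces of $F_{|v|+1}$. If $u$ is a child of $v$, then near $\overline{D_u}$ we have $f_v=f_u=x_n^m/m!$, and the functions of the other two children vanish. If it is not, then $\overline{D_u}$ is disjoint from $S_v\supset\supp h_v$. So $h_v$ vanishes near $F_{|v|+1}\supset F$.

Finally, on $\R^d$ the function $\partial_n^mf_u$ takes values in $[0,1]$, equals $1$ on $D_u$, and vanishes outside $S_u$. This gives \eqref{Eqn::Biorth}, where we use that $\mu_v(S_u)\le\frac16$ for each child $u$ of $v$.
\end{proof}

\section{Proof of Theorem \ref{Thm::AP}}\label{Section::PfAP}

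We apply Section~\ref{Section::Tree} in one of two ways:
\begin{itemize}
\item if $s>0$, take $(\sigma,r)=(s,p)$ and write $(\phi_u,\xi_u)=(f_u,g_u)$;
\item if $s<0$, take $(\sigma,r)=(-s,p')$ and write $(\phi_u,\xi_u)=(g_u,f_u)$.
\end{itemize}
In both cases the $\phi_u$ serve as vectors and the $\xi_u$ as functionals. Proposition~\ref{Prop::Arrays} says that
\begin{equation}\label{Eqn::Unified}
\begin{aligned}
&\text{common label:}&&\Big\|\sum_{u\in W}\epsilon_u\phi_u\Big\|_{\Bs_{pq_0}^s}\lesssim(\#W)^{1/p},&&\Big\|\sum_{u\in W}\epsilon_u\xi_u\Big\|_{\Bs_{p'q_1'}^{-s}}\lesssim(\#W)^{1/p'};\\
&\text{different labels:}&&\Big\|\sum_{u\in W}\epsilon_u\phi_u\Big\|_{\Bs_{pq_0}^s}\lesssim(\#W)^{1/q_0},&&\Big\|\sum_{u\in W}\epsilon_u\xi_u\Big\|_{\Bs_{p'q_1'}^{-s}}\lesssim(\#W)^{1/q_1'}.
\end{aligned}
\end{equation}

For the moment let $\Omega$ be any bounded open set. Let $X,Y$ be as in Theorem~\ref{Thm::AP}, and let $J:X\to Y$ be the embedding. For $x\in X$ and $y\in\Ec(\Omega)$, let $[x,y]$ be the functional $T\mapsto\langle Tx,y\rangle$ on the operators $T:X\to Y$. In this notation distributions on $\R^n$ in the first slot are restricted to $\Omega$. The \emph{weight} of a finite sum $\beta$ of such functionals is
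\[
\wt(\beta):=\inf\Big\{\sum_i\|x_i\|_X\|y_i\|_{\Bs_{p'q_1'}^{-s}}:\beta=\sum_i[x_i,y_i]\Big\}.
\]
The first lemma is the usual trace criterion, going back to Grothendieck and Enflo.

\begin{lem}\label{Lem::Criterion}
Suppose that $\beta_k$, $k\ge3$, are such finite sums with
\[
\sum_k\wt(\beta_k-\beta_{k+1})<\infty,\qquad\beta_k(J)\ge\tfrac12,\qquad\lim_k\beta_k(T)=0\ \text{ for every compact }T.
\]
Then \ref{Item::AP::AP}, \ref{Item::AP::Moll} and \ref{Item::AP::Ext} of Theorem~\ref{Thm::AP} hold.
\end{lem}
\begin{proof}
The limit $\beta=\lim\beta_k$ exists and has the form $\beta=\sum_{i=1}^\infty[x_i,y_i]$ with $\sum\|x_i\|\|y_i\|<\infty$. Rescaling $x_i$ and $y_i$ by reciprocal factors, we may assume that $x_i\to0$ and $\sum\|y_i\|<\infty$. For compact $T$, \eqref{Eqn::Pairing} gives
\[
\tfrac12\le\beta(J-T)\lesssim\sup_i\|x_i-Tx_i\|_Y.
\]
So a multiple of $\{0,x_1,x_2,\dots\}$ serves as $K$. Suppose that $J=T_2T_1$ factors through a space with the approximation property. Approximating the identity of that space on $T_1(K)$ gives a contradiction. This proves \ref{Item::AP::AP}.

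Let $T_N$ be as in \ref{Item::AP::Moll}. Each $y_i$ is a norm limit of test functions on $\Omega$, so $\langle T_Nx_i,y_i\rangle\to\langle x_i,y_i\rangle$. By dominated convergence $0=\beta(T_N)\to\beta(J)$, a contradiction.

If $E$ were an extension operator as in \ref{Item::AP::Ext}, then $T_Nf=\sum_{j\le N}(\Delta_jEf)|_\Omega$ would contradict \ref{Item::AP::Moll}. These operators are uniformly bounded, and they are compact because $\Omega$ is bounded.
\end{proof}

The next lemma is where the assumption $p\notin[q_0,q_1]$ is used. Let $\theta>0$ be the distance from $\frac1p$ to $[\frac1{q_1},\frac1{q_0}]$. Sums over $|v|=k$ run over $v\in\{0,1\}^k$.

\begin{lem}\label{Lem::OffDiag}
Let $\pi$ be a position.
\begin{enumerate}[(i)]
\item\label{Item::OffDiag::Wt} Let $y_v=\sum_lc_l\,\xi_{\pi_l(v)}$, where each position $\pi_l$ is separated from $\pi$ and $\sum_l|c_l|\le10$. If $y_v\in\Ec(\Omega)$ for all $v$, then
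\[
\wt\Big(2^{-k}\sum_{|v|=k}[\phi_{\pi(v)},y_v]\Big)\lesssim L_k^{-\theta}.
\]
\item\label{Item::OffDiag::Cpt} If $T:X\to Y$ is compact, then $2^{-k}\sum_{|v|=k}\|T\phi_{\pi(v)}\|_Y\to0$ as $k\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Use the first partition of Lemma~\ref{Lem::Blocks} if $p<q_0$, and the second if $p>q_1$.

\ref{Item::OffDiag::Wt}: For each block $W$, averaging over all choices of signs gives
\[
\sum_{v\in W}[\phi_{\pi(v)},y_v]=\operatorname*{Ave}_{\epsilon}\Big[\sum_{v\in W}\epsilon_v\phi_{\pi(v)},\ \sum_{v\in W}\epsilon_vy_v\Big].
\]
We estimate the second entry by the triangle inequality in $l$. By \eqref{Eqn::Unified}, the weight is $\lesssim L_k^{1/q_0+1/p'}$ if $p<q_0$, and $\lesssim L_k^{1/p+1/q_1'}$ if $p>q_1$. In both cases the exponent is $1-\theta$. There are $2^k/L_k$ blocks, and the claim follows.

\ref{Item::OffDiag::Cpt}: Let $b=\max(p,q_0)>1$. For $x^*\in X^*$ and each block $W$, a suitable choice of signs in \eqref{Eqn::Unified} gives $\sum_{v\in W}|x^*(\phi_{\pi(v)})|\lesssim\|x^*\|L_k^{1/b}$. Hence $2^{-k}\sum_{|v|=k}|x^*(\phi_{\pi(v)})|\to0$. Since $T^*$ is compact, for each $\eps>0$ there are finitely many $x_i^*\in X^*$ with $\|Tx\|\le\eps\|x\|+\sum_i|x_i^*(x)|$ for all $x$. The $\phi_u$ are bounded in $X$, so the claim follows.
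\end{proof}

For positive smoothness the natural set is $\Omega_0:=\bigcup_{v\in\Tc}D_{v\lf}$, on which every $h_v$ vanishes. It can be made connected by adding thin tubes.

\begin{lem}\label{Lem::Tubes}
Let $s>0$. There is a bounded open set $\Omega\supset\Omega_0$ such that
\begin{equation}\label{Eqn::Tubes}
\|h_v\|_{\Bs_{p1}^s(\Omega)}\le2^{-|v|}\qquad\text{for all }v\in\Tc.
\end{equation}
If $s<m+\frac{n-1}p$, it can be taken connected.
\end{lem}
\begin{proof}
The first claim holds with $\Omega=\Omega_0$. Let $s<m+\frac{n-1}p$, which forces $d\ge2$.

Enumerate the balls of $\Omega_0$ as $U_1,U_2,\dots$, and let $U_i\subset D_{v\lf}$ with $|v\lf|=k_i$. The set $P_i=\bigcup\{S_u:u\in\Tc,\ |u|=k_i\}$ is a finite union of disjoint closed balls in $B(0,1)$, and it misses $U_i$. Since $d\ge2$, there is a polygonal path $\Gamma_i\subset\R^d\cap B(0,3)$ from the center of $U_i$ to $(2,0,\dots,0)$ that avoids $P_i$. A thin neighborhood of $\Gamma_i$ then meets $\supp h_v$ only for the finitely many $v$ with $|v|<k_i$.

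For small $\eps=2^{-\ell}$, let $\chi$ be a smooth function that equals $1$ within distance $\eps$ of $\Gamma_i$, vanishes beyond distance $3\eps$, and satisfies $|\nabla^M\chi|=O(\eps^{-M})$ for each $M$. Its support has measure $O(\eps^{n-1})$. Let $G$ be a fixed smooth multiple of $x_n^m$. Then $\|\nabla^M(G\chi)\|_{L^p}=O(\eps^{m-M+(n-1)/p})$, so Lemma~\ref{Lem::LP}~\ref{Item::LP::Fun} gives
\[
\|G\chi\|_{\Bs_{p1}^s}=O(\eps^{m-s+(n-1)/p})\to0\qquad(\eps\to0).
\]
We can therefore choose successively $\eps_i\le1$ and corresponding cut-offs $\chi_i$ such that
\[
\Big\|h_v\chi_i\prod_{l<i}(1-\chi_l)\Big\|_{\Bs_{p1}^s}\le2^{-i-|v|}\qquad\text{for all }v\in\Tc.
\]

Let $\Omega$ be the union of $\Omega_0$ and the open $\eps_i$-neighborhoods of the $\Gamma_i$. It is bounded and connected. The series $\sum_ih_v\chi_i\prod_{l<i}(1-\chi_l)$ converges in $\Bs_{p1}^s$ to an element of norm at most $2^{-|v|}$. Its $i$-th partial sum is $h_v(1-\prod_{l\le i}(1-\chi_l))$, which equals $h_v$ on $\Omega_0$ and on the first $i$ tubes. So the sum equals $h_v$ on $\Omega$.
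\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::AP}]
We construct functionals $\beta_k$ as in Lemma~\ref{Lem::Criterion}. Below, $w$ runs over $v0$ and $v1$, and $w'$ denotes the other of these two words. Recall that two positions are separated as soon as their lengths differ by $1$ or $2$, or their last letters differ.

\medskip\noindent\emph{The case $s>0$.}
Take $\Omega$ from Lemma~\ref{Lem::Tubes}. In the cases where connectedness is claimed, choose $m$ as in the statement of the theorem, with $m=0$ if $s<\frac{n-1}p$. For non-empty $v\in\Tc$ put
\[
b_v:=\lambda_{v\lf}-\lambda_{v^-\lf}=g_v+g_{v\lf}-g_{v^-\lf}\in\Ec(\Omega),\qquad
\beta_k:=2^{-k}\sum_{|v|=k}[f_v,b_v].
\]
By \eqref{Eqn::Biorth}, $\beta_k(J)=1$. The $b_v$ are bounded by \eqref{Eqn::Unified}, so $\beta_k(T)\to0$ for compact $T$ by Lemma~\ref{Lem::OffDiag}~\ref{Item::OffDiag::Cpt}.

Let $y_v=b_v+\frac12\sum_wb_w$. Write $[f_v,b_v]=[f_v,y_v]-[f_v,\frac12\sum_wb_w]$, and substitute $f_v=h_v+f_{v\lf}+\sum_wf_w$ in the first term. This gives
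\begin{equation}\label{Eqn::TelePos}
\beta_k-\beta_{k+1}=2^{-k}\sum_{|v|=k}\Big([h_v,y_v]-\big[f_v,\tfrac12\textstyle\sum_wb_w\big]+[f_{v\lf},y_v]+\displaystyle\sum_w\big[f_w,y_v-\tfrac12b_w\big]\Big).
\end{equation}
By \eqref{Eqn::Tubes} the first term contributes weight $\lesssim2^{-k}$. The second entries of the other terms are
\begin{align*}
\tfrac12\textstyle\sum_wb_w&=-g_{v\lf}+\tfrac12\textstyle\sum_w(g_w+g_{w\lf}),\\
y_v&=g_v-g_{v^-\lf}+\tfrac12\textstyle\sum_w(g_w+g_{w\lf}),\\
y_v-\tfrac12b_w&=g_v-g_{v^-\lf}+\tfrac12(g_{v\lf}+g_{w'}+g_{w'\lf}).
\end{align*}
They involve only positions separated from $v$, from $v\lf$, and from $w$, respectively. By Lemma~\ref{Lem::OffDiag}~\ref{Item::OffDiag::Wt},
\[
\wt(\beta_k-\beta_{k+1})\lesssim2^{-k}+L_k^{-\theta},
\]
which is summable.

\medskip\noindent\emph{The case $s<0$.}
Take $\Omega=B(0,4)\setminus F$. For $n\ge2$ this is an increasing union of the connected sets $B(0,4)\setminus F_k$, so it is connected. By Corollary~\ref{Cor::Relations}, $h_v\in C_c^\infty(\Omega)$ and $\lambda_{v\lf}|_\Omega=0$ for all $v\in\Tc$. Hence $\lambda_v=-g_{v\lf}$ on $\Omega$. Put
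\[
\beta_k:=2^{-k}\sum_{|v|=k}[\lambda_v,h_v]=-2^{-k}\sum_{|v|=k}[g_{v\lf},h_v].
\]
By \eqref{Eqn::Biorth}, $\beta_k(J)\ge\frac12$. As before, $\beta_k(T)\to0$ for compact $T$.

Since $\lambda_w=\lambda_v+g_w$, on $\Omega$ we have $\lambda_v=-g_{w\lf}-g_w$ and $\lambda_w=-g_{v\lf}+g_w$. Therefore
\begin{equation}\label{Eqn::TeleNeg}
\begin{aligned}
\beta_k-\beta_{k+1}&=2^{-k-1}\sum_{|v|=k}\sum_w\big([\lambda_v,h_v]-[\lambda_w,h_w]\big)\\
&=2^{-k-1}\sum_{|v|=k}\sum_w\big([g_{v\lf},h_w]-[g_{w\lf},h_v]-[g_w,h_v+h_w]\big).
\end{aligned}
\end{equation}
The functions $h_w$, $h_v$ and
\[
h_v+h_w=f_v-f_{v\lf}-f_{w'}-f_{w0}-f_{w1}-f_{w\lf}
\]
involve only positions separated from $v\lf$, from $w\lf$, and from $w$, respectively. By Lemma~\ref{Lem::OffDiag}~\ref{Item::OffDiag::Wt}, $\wt(\beta_k-\beta_{k+1})\lesssim L_k^{-\theta}$.

In both cases $\Omega$ does not depend on $q_0,q_1$, and Lemma~\ref{Lem::Criterion} gives \ref{Item::AP::AP}--\ref{Item::AP::Ext}. The statement about $\Bs_{pq}^s(\Omega)$ is the case $q_0=q_1=q$.
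\end{proof}

\section{On Strict Singularity over Arbitrary Open Sets}\label{Section::PfClassify}

In this section we prove Theorem~\ref{Thm::Classify}. Write $X(\Omega)=\Bs_{p_0q_0}^{s_0}(\Omega)$ and $Y(\Omega)=\Bs_{p_1q_1}^{s_1}(\Omega)$. We quote two facts.
\begin{itemize}
\item When $\Omega$ is a ball, the statements of Theorem~\ref{Thm::Classify} hold by \cite[Theorem~1.1]{CLY1}. On $\R^n$ the conditions for the existence of the embedding are the classical ones, as stated in \ref{Item::Classify::Sob} and \ref{Item::Classify::Thick}; see \cite[Theorem~1.2]{CLY1}.
\item For sufficiently smooth compactly supported wavelets, the wavelet coefficients of level $j$, multiplied by $2^{j(s-n/p+n/2)}$, define an isomorphism $\Bs_{pq}^s\to\ell^q(\ell^p)$; see \cite[Theorem~1.20]{Tr2}.
\end{itemize}

\begin{lem}\label{Lem::Transfer}
Let $U\subset\Omega\subset\Omega'$ be open sets, where $U$ is a ball. If the embedding exists or is compact on $\Omega'$, the same is true on $\Omega$. If it exists, is compact, or is (finitely) strictly singular on $\Omega$, the same is true on $U$.
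\end{lem}
\begin{proof}
The restriction $X(\Omega')\to X(\Omega)$ is a quotient map. The embedding on $U$ factors through the one on $\Omega$, by a linear extension operator for $U$ followed by restrictions.
\end{proof}

Finite strict singularity does not pass to quotients in general, and by Theorem~\ref{Thm::AP} we cannot appeal to a linear extension operator. We use an odd continuous extension and the Borsuk--Ulam theorem instead. Similar arguments appear in nonlinear approximation \cite{DKLT} and in \cite{CFPTT}.

\begin{prop}\label{Prop::FSS}
If $p_0<p_1$, $q_0<q_1$ and $\gamma=0$, then \eqref{Eqn::Embed} is finitely strictly singular on every open set.
\end{prop}
\begin{proof}
Let $S$ be the unit sphere of an $N$-dimensional subspace $V\subset X(\Omega)$, $N\ge2$, and let $L:V\to X(\R^n)$ be any linear extension. If $F_0$ extends $f_0\in S$ and $\|F_0\|<2$, then $f\mapsto F_0+L(f-f_0)$ is a continuous extension of norm less than $2$ near $f_0$. Patch these maps by a partition of unity and take the odd part. We get an odd continuous map $e:S\to X(\R^n)$ with $e(f)|_\Omega=f$ and $\|e(f)\|\le2$.

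Let $c(f)$ be the normalized wavelet coefficients of $e(f)$. Since $\gamma=0$, the normalization is the same for both spaces. Put $a=\max(p_0,q_0)<\infty$. Then $\|c(f)\|_{\ell^a}\le\|c(f)\|_{\ell^{q_0}(\ell^{p_0})}\le C$, with $C$ independent of $V$.

We claim that $\|c(f)\|_{\ell^\infty}\le t:=CN^{-1/a}$ for some $f\in S$. Suppose not. Then for each $f\in S$, the number of indices $i$ with $|c_i(f)|>t$ lies between $1$ and $N-1$. By compactness only finitely many indices occur. Choose vectors $z_i\in\R^{N-1}$ such that any $N-1$ of them are linearly independent. Then
\[
f\mapsto\sum_i\operatorname{sgn}(c_i(f))\,(|c_i(f)|-t)_+\,z_i
\]
is an odd continuous map $S\to\R^{N-1}$ with no zero. This contradicts the Borsuk--Ulam theorem.

For the $f$ just found and $\vartheta=\max(p_0/p_1,q_0/q_1)<1$, H\"older's inequality gives
\[
\|f\|_{Y(\Omega)}\lesssim\|c(f)\|_{\ell^{q_1}(\ell^{p_1})}\le\|c(f)\|_{\ell^{q_0}(\ell^{p_0})}^{\vartheta}\|c(f)\|_{\ell^\infty}^{1-\vartheta}\lesssim N^{-(1-\vartheta)/a}.\qedhere
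\]
\end{proof}

\begin{prop}\label{Prop::SS}
If $\Omega$ is bounded and $q_0<q_1$, then $\Bs_{pq_0}^s(\Omega)\hookrightarrow\Bs_{pq_1}^s(\Omega)$ is strictly singular.
\end{prop}
\begin{proof}
Suppose that the two norms are equivalent on an infinite dimensional subspace. Take a bounded separated sequence in it, with bounded extensions supported in a fixed ball. Pass to a subsequence along which the extensions converge as distributions, and take differences. We get a bounded sequence $u_i\in\Bs_{pq_0}^s$, supported in that ball and tending to $0$ as distributions, such that $u_i|_\Omega$ lies in the subspace and $\|u_i\|_{\Bs_{pq_0}^s(\Omega)}\ge1$.

The space $\Bs_{pq_0}^s$ is the dual of the closure of the Schwartz functions in $\Bs_{p'q_0'}^{-s}$ \cite[Section~2.11.2]{Tr1}. By the Hahn--Banach theorem there are $y_i\in C_c^\infty(\Omega)$, bounded in $\Bs_{p'q_0'}^{-s}$, with $\langle u_i,y_i\rangle\ge2$. Passing to a subsequence, we may assume that $y_i$ converges as a distribution and that $|\langle u_i,y_{i-1}\rangle|\le1$. Replace $(u_i,y_i)$ by $(u_{2i},y_{2i}-y_{2i-1})$. Then $\langle u_i,y_i\rangle\ge1$, and $y_i\to0$ as distributions.

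For each $j$ we now have $\|\Delta_ju_i\|_{L^p}\to0$ and $\|\Delta_jy_i\|_{L^{p'}}\to0$. The sequences $(2^{js}\|\Delta_ju_i\|_{L^p})_j$ and $(2^{-js}\|\Delta_jy_i\|_{L^{p'}})_j$ have vanishing tails in $\ell^{q_0}$ and $\ell^{q_0'}$, because $q_0<\infty$ and $y_i$ is smooth. So along a further subsequence they are summable perturbations of disjointly supported sequences. Averaging over signs and using the equivalence of the two norms, we get
\[
N\le\operatorname*{Ave}_\epsilon\Big\langle\sum_{i\le N}\epsilon_iu_i,\sum_{i\le N}\epsilon_iy_i\Big\rangle
\lesssim\max_\epsilon\Big\|\sum_{i\le N}\epsilon_iu_i\Big\|_{\Bs_{pq_1}^s(\Omega)}N^{1/q_0'}\lesssim N^{1/q_1+1/q_0'}.
\]
This is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::Classify}]
\ref{Item::Classify::Sob}: Lemma~\ref{Lem::Transfer} gives the criterion for existence. It also shows that for $\gamma=0$ the embedding is not compact, and that it is not strictly singular if moreover $q_0=q_1$. For $\gamma=0$ and $q_0<q_1$, Proposition~\ref{Prop::FSS} applies. For $\gamma>0$ the embedding factors through $\Bs_{p_01}^{s_0-\gamma/2}(\Omega)\hookrightarrow\Bs_{p_1\infty}^{s_1+\gamma/2}(\Omega)$, so it is finitely strictly singular by the same proposition.

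It remains to decide compactness when $\gamma>0$. The functions $\omega(\cdot-k)$ are bounded in $X(\Omega)$ and tend to $0$ as distributions, so the stated condition is necessary. Conversely, assume that it holds. It suffices to show that the restriction $X(\R^n)\to Y(\Omega)$ is compact. The wavelets of levels above $j$ contribute an operator of norm $O(2^{-j\gamma})$. So it suffices to show that $c\mapsto\sum_kc_k\psi_k|_\Omega$ is compact from $\ell^{p_0}$ to $Y(\Omega)$, where $\psi_k$ are the translates of one wavelet of a fixed level.

This map is bounded on $\ell^{p_1}$. The wavelets are pointwise multipliers of $Y(\Omega)$, so the condition gives $\|\psi_k\|_{Y(\Omega)}\to0$. Let $\|c\|_{\ell^{p_0}}\le1$ and $t>0$. Treating the entries larger than $t$ separately, we get
\[
\Big\|\sum_{|k|>R}c_k\psi_k\Big\|_{Y(\Omega)}\lesssim t^{-p_0}\sup_{|k|>R}\|\psi_k\|_{Y(\Omega)}+t^{1-p_0/p_1}.
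\]
Letting $R\to\infty$ and then $t\to0$ proves compactness.

\smallskip\noindent
\ref{Item::Classify::Thick}: Let $u_i\in C_c^\infty(\Omega)$ be disjointly supported translates of one non-zero test function. Since $W^{M,p}\subset\Bs_{pq}^s$ for $M>|s|$, we have $\|\sum c_iu_i\|_{\Bs_{pq}^s}\lesssim\|c\|_{\ell^p}$ for finite sums and all $s,p,q$. Applying this also to $(-s,p',q')$ and using \eqref{Eqn::Pairing}, we get $\|\sum c_iu_i\|_{\Bs_{pq}^s(\Omega)}\approx\|c\|_{\ell^p}$. So there is no embedding if $p_0>p_1$, and no strictly singular one if $p_0=p_1$. For $p_0=p_1$, Lemma~\ref{Lem::Transfer} gives the criterion for existence.

\smallskip\noindent
\ref{Item::Classify::Bdd}: Apply Lemma~\ref{Lem::Transfer} with a ball $\Omega'$. This gives everything except the strict singularity for $s_0=s_1$ and $q_0<q_1$. In that case the embedding factors through $\Bs_{p_0q_0}^{s_0}(\Omega)\hookrightarrow\Bs_{p_0q_1}^{s_0}(\Omega)$, and Proposition~\ref{Prop::SS} applies.
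\end{proof}

\section{Further Remarks}\label{Section::Further}

We end with two consequences of Theorem~\ref{Thm::AP} and with the cases that we have not settled.

Spaces with zero boundary values can also fail the approximation property. Let $1<p,q<\infty$, $p\ne q$, $s\in\Sigma_p$ and $n\ge2$. The closure of $C_c^\infty(\Omega)$ in $\Bs_{pq}^s(\R^n)$ is reflexive, and its dual is $\Bs_{p'q'}^{-s}(\Omega)$. A reflexive space has the approximation property exactly when its dual does. So this closure fails the property for some bounded connected $\Omega$.

Theorem~\ref{Thm::AP}~\ref{Item::AP::AP} shows that $\Bs_{pq}^s(\Omega)$ fails even the compact approximation property. By a theorem of Astala and Tylli \cite{AT}, there is therefore a Banach space $Z$ such that the measure of non-compactness and the essential norm are not equivalent on the operators $Z\to\Bs_{pq}^s(\Omega)$.

Some restriction on $s$ in Theorem~\ref{Thm::AP} is necessary, in view of Jonsson's extension theorem for $\frac np<s<1$. We have not determined the exact range. In particular, we have not treated $s=0$ or the endpoints of the intervals in $\Sigma_p$.

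Theorem~\ref{Thm::Classify} leaves out the exponents below $1$, and the case $p_0\ge p_1$ for unbounded sets that contain no infinite family of disjoint equal balls. It also leaves one question on bounded sets. For $s_0=s_1$, $p_1<p_0=\infty$ and $q_0<q_1$ the embedding is finitely strictly singular on Lipschitz domains \cite{CLY1}, while on general sets we have proved only strict singularity.

\end{document}
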